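\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Open Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\space}{\hfill$\blacksquare$\par\smallskip}

\newcommand{\ZFR}{\textup{ZFC}^-_{\textup{R}}}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\K}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\forces}{\Vdash}
\newcommand{\ver}{\Vvdash}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
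\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\HC}{\mathrm{HC}}

\title{\textbf{Forcing and Replacement in Set Theory without Powerset}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that ZFC without Powerset, when formulated with Replacement rather than Collection, is not preserved by set forcing. This answers a question recorded by Gitman and Johnstone. The first half of the paper carries Yao's small-kernel models over from urelements to pure sets, and the second half applies them to forcing. We find a transitive model of the theory such that Replacement fails in every proper set-forcing extension of it, and a model with the cardinals of $L$ over which one Cohen real destroys $\Sigma_1$-Replacement. Replacement can also be destroyed over models in which $S^{<\kappa}$ exists for every set $S$. In the other direction, we prove that a poset preserves Replacement whenever the functions from its antichains into any given set form a set.
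\end{abstract}

\maketitle

\section{Introduction}

ZFC without Powerset can be axiomatized with the Collection scheme or with the Replacement scheme alone, and the two theories differ. Zarach \cite{Zarach} and Gitman, Hamkins and Johnstone \cite{GHJ} built models of the weaker theory, which we denote by $\ZFR$, where for instance $\omega_1$ is singular. The stronger theory is preserved by set forcing. The standard proof collects names for the witnesses, so it does not apply to the weaker theory, and Gitman and Johnstone \cite[Section 1]{GJ} record it as an open question whether forcing extensions of models of $\ZFR$ satisfy Replacement. We show that they need not.

The same gap between Replacement and Collection occurs in set theory with urelements, where Yao \cite{Yao} has shown that forcing \textit{does} preserve Replacement. Two of the arguments in \cite{Yao} rest on one observation: a uniquely defined object cannot involve a urelement that can be exchanged for another without disturbing the parameters. This gives Replacement in the class of objects whose \textit{kernel}, the set of urelements from which they are built, lies in a given ideal. It also allows a name for a uniquely defined object to be \textit{purified} of its irrelevant parts.

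In Section \ref{sec:models} we carry out the first of these arguments with pure sets. The urelements are replaced by generic sets called \textit{marks}, each of which has a recognizable colour, and the colours involved in any one set must lie in an ideal. The new feature is that this ideal is itself generic. It is definable in the model, and it determines infinitely many generic functions $a_0,a_1,\dots$ up to negligible changes. This is too little information to define any new set, so Replacement holds (Theorem \ref{thm:limit}). As in \cite{Zarach} and \cite{GHJ}, the model is the union of a chain of models of ZFC, and mutual genericity does the work of permutations. Truth in the model is computed by a version of Robinson's infinite forcing \cite{Robinson}.

Section \ref{sec:forcing} concerns forcing over $\ZFR$. Names can still be purified when there are only set many ways of mixing them, and then Replacement is preserved (Theorem \ref{thm:preserve}). Over our models, however, a generic sequence meets each negligible set only finitely often. It thereby turns each $a_n$ into a definable countable set of reals, and these sets cannot be collected (Theorem \ref{thm:destroy}). We obtain three counterexamples. Collapsing $\kappa^+$ can destroy Replacement over a model in which every $\kappa$-c.c.\ poset preserves it (Theorem \ref{thm:collapse}). Adding one Cohen real can destroy $\Sigma_1$-Replacement (Theorem \ref{thm:cohen}). Finally, there is a model over which \textit{every} nontrivial set forcing destroys Replacement (Theorem \ref{thm:every}). The last two results use a theorem of Kanovei and Lyubetsky on Jensen's forcing. Everything else needs only textbook facts.

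We now fix our conventions. The axioms of $\ZFR$ (called ZFC- in \cite{GHJ}) are Extensionality, Foundation, Pairing, Union, Infinity, Separation, the statement that every set is well-orderable, and the following scheme.
\begin{itemize}
\item[] (Replacement) $\forall w,u\,(\forall v\in w\,\exists!y\,\varphi(v,y,u)\rightarrow\exists s\,\forall v\in w\,\exists y\in s\,\varphi(v,y,u))$.
\end{itemize}
Collection is the same scheme with $\exists y$ in place of $\exists!y$, and ZFC$^-$ is $\ZFR$ + Collection. $\Sigma_n$-Replacement is Replacement for $\Sigma_n$ formulas, with parameters. If $M$ is a countable transitive model of $\ZFR$ and $\P\in M$, then the forcing relation is definable in $M$, the truth lemma holds, and every generic extension satisfies the axioms of $\ZFR$ other than Replacement. The proofs in \cite[Chapter VII]{Kunen} go through, because recursion along a set-like well-founded relation does not need Collection.

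We state our results for countable transitive models. The usual argument with finite fragments turns them into relative consistency results. For example, if ZFC is consistent, then $\ZFR$ does not prove that Cohen forcing forces $\Sigma_1$-Replacement.

A poset $\R$ \textit{projects onto} $\bS$ if there is an order-preserving map $\pi$ from a dense subset of $\R$ onto a dense subset of $\bS$ such that whenever $s\le\pi(r)$, some $r'\le r$ has $\pi(r')\le s$. The image of an $\R$-generic filter then generates an $\bS$-generic filter, and every condition of $\bS$ lies in a filter obtained in this way. We shall use the product lemma constantly, together with Solovay's observation \cite{Solovay} on intersections.

\begin{lemma}\label{lem:product}
Let $N$ be a transitive model of ZFC and $\R,\bS\in N$. Let $G\subseteq\R$ be generic over $N$ and $H\subseteq\bS$ be generic over $N[G]$. Then $G$ is generic over $N[H]$, $N[G][H]=N[H][G]$, and $N[G]\cap N[H]=N$.\qed
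\end{lemma}

\section{Small kernels without urelements}\label{sec:models}

\subsection{Marking systems}
Throughout this section $W$ is a countable transitive model of ZFC. A notion is \textit{absolute} if it is defined by a formula with parameters in $W$ and is computed in the same way in all set-generic extensions of $W$.

\begin{definition}\label{def:system}
A \textit{marking system} over $W$ consists of the following.
\begin{enumerate}
\item An infinite set $D\in W$ and an absolute ideal on $D$, whose members are called \textit{negligible}. For $a,b:D\to2$, we write $a\sim b$ if $a$ and $b$ differ only on a negligible set. The members of $\Gamma=\omega\times D\times2$ are called \textit{colours}.
\item A poset $\C$ which, in $W$, consists of all partial functions from $D$ to $2$ of size less than some infinite regular cardinal. The domain of each condition must be negligible.
\item A $\Delta_0$ formula with parameters in $W$, read ``$g$ is a \textit{mark} of colour $j$'', and an absolute operation assigning a poset $\Q(x)$ to each $x\subseteq\Gamma$. We call $x$ \textit{realized} if there is a function $f$ on $x$ such that each $f(j)$ is a mark of colour $j$. The poset $\Q(x)$ must force that $x$ is realized.
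\item A poset $\P\in W$ and a $\P$-name $\dot c\in W$ for a function from $\omega$ to $D$. Over every generic extension $N$ of $W$, $\P$ must force that $\dot c^{-1}[z]$ is finite for each negligible $z\in N$.
\item For each colour $j$, a poset $\R_j\in W$ such that
\begin{enumerate}
\item $\R_j\times\R_j\cong\R_j$;
\item $\R_j$ projects onto $\C$, and in every generic extension of $W$ it projects onto $\Q(x)$ whenever $j\notin x$;
\item no $\R_j\times\P$-generic extension of $W$ contains a mark of colour $j$.
\end{enumerate}
\end{enumerate}
\end{definition}

\noindent Fix such a system; examples will be given in Section \ref{sec:forcing}. We identify a $\C$-generic filter with the function $d:D\to2$ that it determines. If $d$ is $\C$-generic over $N$ and $p\in\C$, then overwriting $d$ by $p$ produces a $\C$-generic $d'\supseteq p$ with $d'\sim d$ and $N[d']=N[d]$.

Let $\bar a=\langle a_n:n<m\rangle$ be a finite sequence of functions from $D$ to $2$, which we call \textit{rows}. A set $x\subseteq\Gamma$ is \textit{admissible for} $\bar a$ if $x\subseteq m\times D\times2$ and
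\[
\{t\in D:\langle n,t,1-a_n(t)\rangle\in x\}\text{ is negligible for every }n<m.
\]
The admissible sets form an ideal, and they remain admissible when further rows are appended to $\bar a$. Write $\bar a\sim\bar b$ if the two sequences have the same length and $a_n\sim b_n$ for all $n$. In that case they have the same admissible sets. For $b:D\to2$ let
\[
x(n,b)=\{\langle n,t,b(t)\rangle:t\in D\}.
\]
Note that $x(n,a_n)$ is admissible for each $n<m$.

\begin{definition}
A \textit{stage} is a pair $\N=(N,\bar a)$ obtained from $(W,\emptyset)$ by finitely many steps of the following kinds.
\begin{itemize}
\item[] (Idle step) Pass from $(N,\bar a)$ to $(N[d],\bar a)$, where $d$ is $\C$-generic over $N$.
\item[] (Row step) Pass from $(N,\bar a)$ to $(N[d],\bar a\conc d)$, where $d$ is $\C$-generic over $N$.
\item[] (Marking step) Pass from $(N,\bar a)$ to $(N[h],\bar a)$, where $h$ is $\Q(x)$-generic over $N$ for some $x\in N$ that is admissible for $\bar a$.
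\end{itemize}
A stage $\N'$ \textit{extends} $\N$ if it is obtained from $\N$ by finitely many steps, possibly none. We also refer to the model $N$ as a stage.
\end{definition}

\noindent The set $z$ in the next lemma plays the part of a kernel.

\begin{lemma}\label{lem:kernel}
For every stage $(N,\bar a)$ there is an admissible $z\in N$ such that the following hold for every colour $j\notin z$.
\begin{enumerate}
\item Every $\Sigma_1$ sentence with parameters in $W$ that holds in $N$ holds in some $\R_j$-generic extension of $W$.
\item No $\P$-generic extension of $N$ contains a mark of colour $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=N_0\subseteq\dots\subseteq N_k=N$ be a sequence of steps leading to the stage, and let $z$ be the union of the sets $x$ used in its marking steps. Fix $j\notin z$. Let $\bT$ be either trivial or $\P$, and let $\theta$ be a $\Sigma_1$ sentence with parameters in $W$ that holds in some $\bT$-generic extension of $N$. We show by downward induction on $i$ that $\theta$ holds in some $\R_j\times\bT$-generic extension of $N_i$. The case $i=0$ gives (1), and by Definition \ref{def:system} (5c) it also gives (2).

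The case $i=k$ holds by upward absoluteness. Suppose that the statement holds for $N_{i+1}$, which is an $\bS$-generic extension of $N_i$. Then some condition in $\bS\times\R_j\times\bT$ forces $\theta$ over $N_i$. Since $\R_j$ projects onto $\bS$, some $\R_j\times\R_j\times\bT$-generic extension of $N_i$ contains a generic filter through this condition, and so it satisfies $\theta$. Now use $\R_j\times\R_j\cong\R_j$.
\end{proof}

\noindent There is always a colour outside $z$, since $\bar a$ is finite.

In \cite{Yao}, Replacement comes from permutations that preserve the ideal while moving a given urelement. The corresponding property here says that a row can be exchanged for an equivalent row so as to lose a given new set.

\begin{definition}\label{def:homogeneous}
The marking system is \textit{homogeneous} if the following holds for every stage $N$. Suppose that $S,\dot r\in N$ and that $p\in\C$ forces that $\dot r$ is a subset of $S$ which is not in $N$. Then there are $d,e\supseteq p$, each $\C$-generic over $N$, such that
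\begin{enumerate}
\item $d\sim e$;
\item $\dot r_d\notin N[e]$;
\item some model $N^*$ is a $\C$-generic extension of both $N[d]$ and $N[e]$.
\end{enumerate}
\end{definition}

\subsection{Truth in the limit}
Our model will be the union of a sufficiently rich chain of stages. We first show that each stage can compute what will be true in such a union.

\begin{definition}
For a stage $\N=(N,\bar a)$ and parameters $\bar u\in N$, define $\N\ver\varphi(\bar u)$ by recursion on $\varphi$.
\begin{enumerate}
\item If $\varphi$ is atomic, then $\N\ver\varphi(\bar u)$ if and only if $\varphi(\bar u)$ is true.
\item $\N\ver\neg\varphi$ if and only if it is not the case that $\N\ver\varphi$.
\item $\N\ver\varphi\land\psi$ if and only if $\N\ver\varphi$ and $\N\ver\psi$.
\item $\N\ver\exists y\,\psi(y,\bar u)$ if and only if $\N'\ver\psi(y,\bar u)$ for some stage $\N'$ extending $\N$ and some $y\in N'$.
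\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:verify}
Let $\varphi$ be a formula.
\begin{enumerate}
\item There is a formula $\varphi^*$ with parameters in $W$ such that for every stage $(N,\bar a)$ and $\bar u\in N$, $(N,\bar a)\ver\varphi(\bar u)$ if and only if $N\models\varphi^*(\bar a,\bar u)$.
\item If $(N,\bar a)$ and $(N,\bar b)$ are stages and $\bar a\sim\bar b$, then $(N,\bar a)\ver\varphi(\bar u)$ if and only if $(N,\bar b)\ver\varphi(\bar u)$.
\item If $\N'$ extends $\N$ and $\bar u\in N$, then $\N\ver\varphi(\bar u)$ if and only if $\N'\ver\varphi(\bar u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is proved by induction on $\varphi$, and only the case $\varphi=\exists y\,\psi$ needs attention.

(1) In $N$, an $\bar a$\textit{-iteration} is a finite forcing iteration in which each iterand is labelled as an idle, row or marking step. The iterands of the first two kinds are $\C$. Those of the third kind are $\Q(\dot x)$, where $\dot x$ is forced to be admissible for the rows present at that point. Every stage extending $(N,\bar a)$ comes from a generic filter on some $\bar a$-iteration. Conversely, since $N$ is countable, every condition of an $\bar a$-iteration lies in a generic filter, and this yields a stage extending $(N,\bar a)$. So we may let $\varphi^*$ say that some condition of some $\bar a$-iteration forces $\exists y\,\psi^*(\bar a',y,\bar u)$, where $\bar a'$ names the final sequence of rows.

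(2) The same steps are available over $(N,\bar a)$ and $(N,\bar b)$, and they lead to equivalent sequences of rows.

(3) The right-to-left direction holds because extension is transitive. For the other direction suppose that $\N=(N,\bar a)\ver\varphi$. We may assume that $\N'$ comes from $\N$ by a single step.

\textit{Case 1.} $\N'=(N[h],\bar a)$ comes from an idle or marking step. Fix an $\bar a$-iteration in $N$ and a condition as in (1), and let $G$ be generic over $N[h]$ and contain this condition. We obtain a stage $(N[G],\bar a')$ and some $y\in N[G]$ with $(N[G],\bar a')\ver\psi(y,\bar u)$. By Lemma \ref{lem:product}, $h$ is generic over $N[G]$. Hence $(N[G][h],\bar a')$ extends $(N[G],\bar a')$ by one step, and $(N[G][h],\bar a')\ver\psi(y,\bar u)$ by the induction hypothesis. The posets used in the steps are absolute, so repeated use of Lemma \ref{lem:product} shows that the steps of $G$ can be performed after $h$. Thus $(N[G][h],\bar a')$ also extends $\N'$, and $\N'\ver\varphi$.

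\textit{Case 2.} $\N'=(N[d],\bar a\conc d)$. Fix $\N''$ extending $\N$ and $y$ with $\N''\ver\psi(y,\bar u)$. By the induction hypothesis we may extend $\N''$ further, so we may assume that it has a row beyond $\bar a$. Let $e$ be the first such row. By Lemma \ref{lem:product}, the idle and marking steps that precede $e$ can be performed after it instead, and the sets used in them remain admissible. So $\N''$ extends $(N[e],\bar a\conc e)$, and therefore $(N[e],\bar a\conc e)\ver\varphi$. By (1), this is forced over $N$ by some $p\in\C$. Overwrite $d$ by $p$ to get $d'$. Then $(N[d],\bar a\conc d')\ver\varphi$, and so $\N'\ver\varphi$ by (2).
\end{proof}

Every stage is countable. Using Lemma \ref{lem:verify} (3) and bookkeeping, we can therefore build a chain of stages $\N_k=(N_k,\bar a_k)$, $k<\omega$, each extending the previous one, with these properties.
\begin{itemize}
\item[(i)] Whenever $\N_k\ver\exists y\,\psi(y,\bar u)$, there are $l\ge k$ and $y\in N_l$ with $\N_l\ver\psi(y,\bar u)$.
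\item[(ii)] The sequences $\bar a_k$ have unbounded length. We write $\langle a_n:n<\omega\rangle$ for their union.
\item[(iii)] Each $x(n,a_n)$ is realized in some $N_k$.
\end{itemize}
We call $M=\bigcup_kN_k$ a \textit{limit} of the marking system.

\begin{lemma}\label{lem:truth}
If $\bar u\in N_k$, then $M\models\varphi(\bar u)$ if and only if $\N_k\ver\varphi(\bar u)$.
\end{lemma}
\begin{proof}
By induction on $\varphi$. If $M\models\psi(y,\bar u)$, take $l\ge k$ with $y\in N_l$. Then $\N_l\ver\psi(y,\bar u)$, so $\N_k\ver\exists y\,\psi(y,\bar u)$. The converse follows from (i), and the other cases are immediate.
\end{proof}

\subsection{Replacement}

\begin{theorem}\label{thm:limit}
Let $M=\bigcup_kN_k$ be a limit of a homogeneous marking system. Then $M$ is a countable transitive model of $\ZFR$. Moreover, if $w,u\in N_k$ and $M\models\forall v\in w\,\exists!y\,\varphi(v,y,u)$, then the function on $w$ defined by $\varphi$ in $M$ belongs to $N_k$.
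\end{theorem}
\begin{proof}
As the union of a chain of transitive models of ZFC, $M$ satisfies all the axioms except possibly Separation and Replacement. By Lemmas \ref{lem:verify} (1) and \ref{lem:truth}, a subset of $w\in N_k$ that is definable in $M$ from $u\in N_k$ is definable in $N_k$. This gives Separation.

Now let $w,u,\varphi$ be as in the statement. It suffices to show that every value of the function lies in $N_k$. For then the function is defined in $N_k$ by $\varphi^*$, and we can apply Replacement there. Fix $v\in w$ and write $\theta(y)$ for $\varphi(v,y,u)$. Since $M$ has only one witness to $\theta$, Lemma \ref{lem:truth} yields the following.
\begin{itemize}
\item[($*$)] If $\N$ is \textit{any} stage extending $\N_k$, there is at most one $y$ with $\N\ver\theta(y)$.
\end{itemize}

\begin{claim}
Suppose that $\N=(N,\bar a)$ extends $\N_k$, that $\N'$ comes from $\N$ by one step, and that $\N'\ver\theta(y)$. Then $y\in N$.
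\end{claim}
\begin{claimproof}
Suppose first that $\N'=(N[h],\bar a)$ comes from an idle or marking step. Let $y=\dot y_h$ and let $p$ be a condition in the generic filter forcing $\theta^*(\bar a,\dot y)$. Let $h'$ be generic over $N[h]$ for the same poset and contain $p$. The stage $(N[h][h'],\bar a)$ extends both $(N[h],\bar a)$ and $(N[h'],\bar a)$. By Lemma \ref{lem:verify} (3) and ($*$), $\dot y_h=\dot y_{h'}$. Hence $y\in N[h]\cap N[h']=N$.

Suppose next that $\N'$ comes from a row step and that $y\notin N$. A member of $TC(\{y\})-N$ of least rank is a subset of some $S\in N$. So, with $\dot d$ naming the new row, there are names $\dot y,\dot r\in N$ and some $p\in\C$ forcing
\[
\theta^*(\bar a\conc\dot d,\dot y)\ \land\ \dot r\in TC(\{\dot y\})\ \land\ \dot r\subseteq\check S\ \land\ \dot r\notin\check N.
\]
Take $d$, $e$ and $N^*$ as in Definition \ref{def:homogeneous}. The stage $(N^*,\bar a\conc d)$ comes from $(N[d],\bar a\conc d)$ by an idle step, so $(N^*,\bar a\conc d)\ver\theta(\dot y_d)$. Likewise $(N^*,\bar a\conc e)\ver\theta(\dot y_e)$. Since $d\sim e$, Lemma \ref{lem:verify} (2) and ($*$) give $\dot y_d=\dot y_e$. But then $\dot r_d\in TC(\{\dot y_e\})\subseteq N[e]$, which is a contradiction.
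\end{claimproof}

\noindent Let $y$ be the witness to $\theta$ in $M$, so that $\N_l\ver\theta(y)$ for some $l\ge k$. Applying the Claim and Lemma \ref{lem:verify} (3) to each step between $\N_k$ and $\N_l$, starting with the last, we find that $y\in N_k$.
\end{proof}

\section{Forcing without Powerset}\label{sec:forcing}

\subsection{Axiom preservation}
To prove Replacement in a forcing extension without using Collection in the ground model, one needs a canonical name for each uniquely defined object. The purification of \cite{Yao} serves this purpose in the presence of urelements. For pure sets, the only obstacle is that a set of names may have a proper class of mixtures.

\begin{theorem}\label{thm:preserve}
Let $M$ be a countable transitive model of $\ZFR$ and $\P\in M$ be a poset. Suppose that in $M$, for every set $S$, the functions from antichains of $\P$ into $S$ form a set. Then every $\P$-generic extension of $M$ satisfies $\ZFR$.
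\end{theorem}
\begin{proof}
We work in $M$. A function $f$ from an antichain to $\P$-names has the usual \textit{mixture}, a name which each $s\in\dom(f)$ forces to equal $f(s)$. For a name $\tau$, let $\Mix(\tau)$ consist of the members of $\dom(\tau)$ and the mixtures of all functions from antichains into $\dom(\tau)$. This is a set by the hypothesis and Replacement. If $q\forces\sigma\in\tau$, then $q\forces\sigma=\sigma'$ for some $\sigma'\in\Mix(\tau)$. Indeed, well-orderings of $\P$ and $\dom(\tau)$ provide a maximal antichain below $q$ and a function $f$ from it into $\dom(\tau)$ such that each $s$ forces $\sigma=f(s)$.

Let $\rk(p,\tau)$ be the least rank of a name $\tau_0$ with $p\forces\tau_0=\tau$. Define
\[
\tau^p=\{\langle\sigma^q,q\rangle: q\le p,\ \sigma\in\Mix(\tau),\ q\forces\sigma\in\tau,\ \rk(q,\sigma)<\rk(p,\tau)\}.
\]
This is a recursion along a set-like well-founded relation.

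\begin{claim}
$p\forces\tau^p=\tau$. Moreover, if $p\forces\tau=\tau'$, then $\tau^p=(\tau')^p$.
\end{claim}
\begin{claimproof}
We use induction on $\rk(p,\tau)$. Let $G$ be generic with $p\in G$. The induction hypothesis gives $(\tau^p)_G\subseteq\tau_G$. Conversely, let $\tau_0$ witness the value of $\rk(p,\tau)$. A member of $\tau_G$ has the form $\sigma_G=(\sigma_0)_G$ with $\sigma\in\dom(\tau)$ and $\sigma_0\in\dom(\tau_0)$. Take $q\le p$ in $G$ forcing $\sigma=\sigma_0$ and $\sigma\in\tau$. Then $\rk(q,\sigma)<\rk(p,\tau)$, so $\sigma_G=(\sigma^q)_G\in(\tau^p)_G$.

If $p\forces\tau=\tau'$, then $\rk(p,\tau)=\rk(p,\tau')$. Let $q$ and $\sigma$ be as in the definition of $\tau^p$, and choose $\sigma'\in\Mix(\tau')$ with $q\forces\sigma=\sigma'$. Then $\rk(q,\sigma')=\rk(q,\sigma)$, and $\sigma^q=(\sigma')^q$ by the induction hypothesis. So $\tau^p\subseteq(\tau')^p$, and the other inclusion is symmetric.
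\end{claimproof}

\noindent Suppose that $M[G]\models\forall v\in\dot w_G\,\exists!y\,\varphi(v,y,\dot u_G)$. Consider the pairs $\langle\sigma,p\rangle\in\dom(\dot w)\times\P$ for which there is a name $\tau$ that $p$ forces to be the unique $y$ with $\varphi(\sigma,y,\dot u)$. By the Claim, $\tau^p$ depends only on the pair. By Replacement in $M$ these names $\tau^p$ form a set $B$, and $(B\times\{1_\P\})_G$ contains all the required witnesses.
\end{proof}

\noindent In particular, if $\kappa$ is a cardinal of $M$ and $S^{<\kappa}$ exists in $M$ for every set $S$, then every $\kappa$-c.c.\ poset preserves $\ZFR$ over $M$.

\subsection{Axiom destruction}

\begin{theorem}\label{thm:destroy}
Let $M$ be a limit of a marking system, let $\P$ be the poset of Definition \ref{def:system} (4), and let $G$ be $\P$-generic over $M$. Then $\Sigma_1$-Replacement fails in $M[G]$.
\end{theorem}
\begin{proof}
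We have $M[G]=\bigcup_kN_k[G]$. Let $c=\dot c_G$. For $y\in2^\omega$, let $[y]$ be the countable set of reals that differ from $y$ in only finitely many places. Consider the following formula.
\begin{itemize}
\item[] $\varphi(n,Y)$: there is $b:D\to2$ such that $x(n,b)$ is realized and $Y=[b\circ c]$.
\end{itemize}
It is $\Sigma_1$ in $c$, $2^{<\omega}$ and the parameters of the system. Let $Y_n=[a_n\circ c]$. By property (iii) of the chain, $M[G]\models\varphi(n,Y_n)$ for every $n$.

To see that $Y_n$ is the only witness, suppose that $x(n,b)$ is realized in $M[G]$. Then $b$ and a realizing function lie in some $N_k[G]$. Let $z\in N_k$ be given by Lemma \ref{lem:kernel} for $\N_k$. Then $x(n,b)\subseteq z$, so $a_n$ is a row of $\N_k$ and
\[
\{t:b(t)\ne a_n(t)\}\subseteq\{t:\langle n,t,1-a_n(t)\rangle\in z\}.
\]
The set on the right is negligible and belongs to $N_k$, so it contains $c(i)$ for only finitely many $i$. Hence $[b\circ c]=Y_n$.

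Suppose now that some set in $M[G]$ contains every $Y_n$. This set lies in some $N_k[G]$, so $a_n\circ c\in N_k[G]$ for all $n$. Let $n$ be the length of $\bar a_k$. Then $a_n$ is $\C$-generic over $N_k$ and $G$ is generic over $N_k[a_n]$, so $a_n$ is $\C$-generic over $N_k[G]$. For each real $y\in N_k[G]$, the conditions $p\in\C$ with $p(c(i))=1-y(i)$ for some $i$ are dense, because the domain of a condition is negligible and so omits some $c(i)$. Therefore $a_n\circ c\notin N_k[G]$, which is a contradiction.
\end{proof}

It remains to find homogeneous marking systems.

\subsection{Collapsing a cardinal}
The first example works over any ground model with a suitable $\kappa$. If $\kappa$ is inaccessible, the resulting model contains $V_\kappa^W$ as its own $V_\kappa$.

\begin{theorem}\label{thm:collapse}
Let $W$ be a countable transitive model of ZFC in which $\kappa$ is an infinite regular cardinal with $\kappa^{<\kappa}=\kappa$. There is a countable transitive model $M\supseteq W$ of $\ZFR$ such that
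\begin{enumerate}
\item $M$ and $W$ have the same ordinals, the same ${<}\kappa$-sequences of ordinals and the same $\kappa^+$;
\item $S^{<\kappa}$ exists in $M$ for every set $S$, so every $\kappa$-c.c.\ poset preserves $\ZFR$ over $M$;
\item $\Sigma_1$-Replacement fails in every $\Col(\omega,\kappa^+)$-generic extension of $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
We define a marking system in $W$. Let $D=\lambda=\kappa^+$, and call a set negligible if it is bounded in $\lambda$. Let $\C$ consist of the partial functions from $\lambda$ to $2$ of size less than $\kappa$. Let $\P$ be the tree of finite increasing sequences from $\lambda$, which is isomorphic to the tree $\lambda^{<\omega}=\Col(\omega,\lambda)$. Let $\dot c$ name the generic sequence. It is increasing and cofinal in $\lambda$, so it meets each bounded set finitely often.

Write $\Add(\mu,1)$ for the poset of partial functions from $\mu$ to $2$ of size less than $\mu$. Well-order the colours, and recursively choose regular cardinals $\mu_j>\lambda$ such that $\mu_j$ exceeds the size of the full product $\prod_{i<j}\Add(\mu_i,1)$. A mark of colour $j$ is a subset of $\mu_j$ which is not in $P(\mu_j)^W$ but all of whose proper initial segments are. With all products taken with full support in $W$, put
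\[
\Q(x)=\Big\{q\res x:q\in\prod_{i\in\Gamma}\Add(\mu_i,1)\Big\},\qquad\R_j=\C\times\prod_{i\ne j}\Add(\mu_i,1).
\]
The order on $\Q(x)$ is coordinatewise. Each coordinate $j\in x$ of a $\Q(x)$-generic filter is $\Add(\mu_j,1)$-generic over $W$, so $\Q(x)$ forces that $x$ is realized.

We check Definition \ref{def:system} (5). Clause (a) is clear, and so is the projection onto $\C$. If $j\notin x$, restriction to $x$ gives a projection onto $\Q(x)$. For suppose that $q'\res x\le q\res x$. Let $q''(i)=q'(i)$ if $q'(i)\le q(i)$, and $q''(i)=q(i)$ otherwise. Then $q''\in W$, $q''\le q$ and $q''\res x=q'\res x$.

For (c), force first with $\prod_{i>j}\Add(\mu_i,1)$. This is closed under descending $\mu_j$-sequences, so it yields a model $W'$ with no new subsets of $\mu_j$. The rest of $\R_j\times\P$ has size less than $\mu_j$. If it adds a subset of $\mu_j$ whose proper initial segments are in $W$, then one condition in the generic filter decides cofinally many of these segments. So the set lies in $W'$, and hence in $W$.

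The poset $\R_j$ adds no ${<}\kappa$-sequences of ordinals to $W$. It also preserves $\lambda$, since its second factor adds no $\lambda$-sequences and $\C$ is $\lambda$-c.c.\ afterwards. By Lemma \ref{lem:kernel} (1), every stage $N$ has the same ${<}\kappa$-sequences of ordinals as $W$ and satisfies $\lambda=\kappa^+$. In particular, $N$ satisfies $\kappa^{<\kappa}=\kappa$, and $\C$ is $\lambda$-c.c.\ in $N$.

\begin{claim}
The system is homogeneous.
\end{claim}
\begin{claimproof}
Let $N,S,\dot r,p$ be as in Definition \ref{def:homogeneous}. In $N$, take an elementary submodel $X$ of a large $H_\vartheta$ such that $|X|=\kappa\subseteq X$, $X^{<\kappa}\subseteq X$ and $\C,S,\dot r,p\in X$. Let $\beta=X\cap\lambda$. Then $\C\cap X$ is the set $\C_\beta$ of conditions with domain contained in $\beta$.

Let $d\supseteq p$ be $\C$-generic over $N$. For each $s\in S\cap X$, some maximal antichain deciding $s\in\dot r$ is an element, and hence a subset, of $X$. So $\dot r_d\cap X\in N[d\res\beta]$. By elementarity, each $q\le p$ in $\C_\beta$ has two extensions in $\C_\beta$ that decide $s\in\dot r$ differently for some $s\in S\cap X$. So $\dot r_d\cap X\notin N$.

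Let $e$ agree with $d$ outside $\beta$, and let $e\res\beta\supseteq p$ be $\C_\beta$-generic over $N[d]$. Then $d\sim e$, and $d\res\beta$ and $e$ are mutually generic over $N$. Hence $\dot r_d\cap X\notin N[e]$, and so $\dot r_d\notin N[e]$. Finally, $N[d,e]$ is a $\C_\beta$-generic extension of both $N[d]$ and $N[e]$. Since $\C_\beta\times\C\cong\C$, any $\C$-generic extension of $N[d,e]$ serves as $N^*$.
\end{claimproof}

\noindent Let $M$ be a limit of the system. It satisfies $\ZFR$ by Theorem \ref{thm:limit}, and (1) holds because it holds at every stage. If $S\in N_k$, then $S$ is in bijection with an ordinal in $N_k$. By (1), all ${<}\kappa$-sequences from $S$ in $M$ then lie in $N_k$, where they form a set. So (2) follows from Theorem \ref{thm:preserve}, and (3) is Theorem \ref{thm:destroy}.
\end{proof}

\subsection{Cohen forcing}
For Cohen forcing we let $D=2^{<\omega}$ and let $\C$ consist of the finite partial functions from $D$ to $2$. The \textit{cone} at $t\in D$ is $D_t=\{s\in D:t\subseteq s\}$. A set $z\subseteq D$ is negligible if it is \textit{nowhere dense}, that is, if every cone has a subcone disjoint from $z$. We let $\P=2^{<\omega}$, and $\dot c(i)$ names the node of length $i$ in the generic filter. A generic branch enters a cone disjoint from any given nowhere dense set of the ground model, so Definition \ref{def:system} (4) holds.

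Homogeneity is now more delicate. Equivalent rows agree on a whole cone, and a new set may be read off a row along a path that depends on the row itself. We therefore build $d$ and $e$ together, letting them agree on more and more cones while making sure that these cones never suffice to compute $\dot r$. The argument is in the spirit of the forcing approach to Hjorth's turbulence \cite{Hjorth,LZ}.

\begin{lemma}\label{lem:pair}
Let $N$ be a countable transitive model of ZFC, and suppose that $p\in\C$ forces that $\dot r$ is a subset of $S\in N$ which is not in $N$. Then there are $d$, $e$ and $N^*$ as in Definition \ref{def:homogeneous}.
\end{lemma}
\begin{proof}
Let $\dot d$ name the $\C$-generic function. In $N$, let $\K$ be the set of triples $\langle q,q',U\rangle$ such that
\begin{itemize}
\item[] $q,q'\in\C$ extend $p$, $U$ is a finite union of cones, $q\res U=q'\res U$, and $q\forces\dot r\notin\check N[\dot d\res U]$.
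\end{itemize}
A triple is strengthened by enlarging its three components. The poset $\K$ is countable and contains $\langle p,p,\emptyset\rangle$. Let $K$ be $\K$-generic over $N$, and let $d$, $e$ and $O$ be the unions of the first, second and third components of its members.

If $\langle q,q',U\rangle\in\K$ and $q_1\le q$, then $\langle q_1,q'\cup(q_1\res U),U\rangle\in\K$. If $q_1'\le q'$, then $\langle q\cup(q_1'\res U),q_1',U\rangle\in\K$. So the first two components are projections onto the part of $\C$ below $p$. It follows that $d$ and $e$ are $\C$-generic over $N$, and that $N[K]$ is a generic extension of each of $N[d]$ and $N[e]$ by a countable poset. The product of a countable poset with $\C$ is countable and atomless, and hence equivalent to $\C$. So any $\C$-generic extension of $N[K]$ serves as $N^*$.

\begin{claim}
$d\sim e$.
\end{claim}
\begin{claimproof}
The functions $d$ and $e$ agree on $O$, so it suffices to show that $O$ contains a subcone of every cone. Fix $s\in D$ and $\langle q,q',U\rangle\in\K$. Choose incomparable $t_0,t_1\supseteq s$ whose cones are disjoint from $\dom(q)\cup\dom(q')$, and let $U_i=U\cup D_{t_i}$. Let $d_0\supseteq q$ be $\C$-generic over $N$. By Lemma \ref{lem:product},
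\[
N[d_0\res U_0]\cap N[d_0\res U_1]=N[d_0\res U].
\]
The model on the right does not contain $\dot r_{d_0}$. So there are $i<2$ and $q_1\le q$ such that $q_1\forces\dot r\notin\check N[\dot d\res U_i]$. Then $\langle q_1,q'\cup(q_1\res U_i),U_i\rangle$ is a condition below $\langle q,q',U\rangle$ whose third component contains a subcone of $D_s$. The Claim follows by genericity.
\end{claimproof}

\begin{claim}
$\dot r_d\notin N[e]$.
\end{claim}
\begin{claimproof}
Otherwise there are a $\C$-name $\sigma\in N$ and a condition $\langle q,q',U\rangle$ forcing that $\dot r_d=\sigma_e$. Let $d_0\supseteq q$ be $\C$-generic over $N$. Let $e_0\supseteq q'$ agree with $d_0$ on $U$ and be generic over $N[d_0]$ on $D-U$. Then $e_0$ is $\C$-generic over $N$, and $N[d_0]\cap N[e_0]=N[d_0\res U]$.

Given $s\in S$, choose finite $q_1$ and $q_1'$ with $q\subseteq q_1\subseteq d_0$ and $q'\subseteq q_1'\subseteq e_0$ that decide $s\in\dot r$ and $s\in\sigma$ respectively. By enlarging them we may assume that $q_1\res U=q_1'\res U$. Then $\langle q_1,q_1',U\rangle$ is a condition below $\langle q,q',U\rangle$, so the two decisions agree. It follows that $\dot r_{d_0}=\sigma_{e_0}\cap S$. This set lies in $N[d_0]\cap N[e_0]=N[d_0\res U]$, contradicting $q\forces\dot r\notin\check N[\dot d\res U]$.
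\end{claimproof}
\noindent The two claims complete the proof.
\end{proof}

As marks we use the generic reals of Jensen's forcing \cite{Jensen}, which were used in \cite{FGK} to obtain failures of choice schemes. We need the following form of the result, due to Kanovei and Lyubetsky.

\begin{theorem}[\cite{KL}]\label{thm:KL}
Let $W$ be a countable transitive model of ZFC + $V=L$. There is a set $\J\in W$ of perfect subtrees of $2^{<\omega}$, ordered by inclusion, which contains $2^{<\omega}$, is closed under restricting a tree to one of its nodes, and has the following properties. Call $g\in2^\omega$ a \textit{Jensen real} if the trees in $\J$ having $g$ as a branch form a $W$-generic filter.
\begin{enumerate}
\item The finite-support product $\J^{<\omega}$ of $\omega$ copies of $\J$ is c.c.c.\ in $W$.
\item If $\langle g_l:l<\omega\rangle$ is $\J^{<\omega}$-generic over $W$, then the $g_l$ are the only Jensen reals in $W[\langle g_l:l<\omega\rangle]$.
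\item A single $\Pi^1_2$ formula defines the set of Jensen reals in every generic extension of $W$ with the same $\omega_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cohen}
Let $W$ be a countable transitive model of ZFC + $V=L$. There is a countable transitive model $M\supseteq W$ of $\ZFR$, with the same ordinals and cardinals as $W$, such that $\Sigma_1$-Replacement fails in every extension of $M$ by a Cohen real.
\end{theorem}
\begin{proof}
We have already chosen $D$, the negligible sets, $\C$ and $\P$. Identify $\Gamma$ with $\omega$ by a recursive bijection. A mark of colour $j$ is a Jensen real that begins with $0^j1$. This is $\Delta_0$ in parameters from $W$, namely $\J$, the set of its dense subsets in $W$, $\omega$ and $2^{<\omega}$. Let $\J_j$ be the set of trees in $\J$ all of whose branches begin with $0^j1$. Let $\Q(x)$ be the finite-support product of the $\J_j$ for $j\in x$. Let $\R_j$ be the finite-support product of $\omega$ copies of each $\J_i$ with $i\ne j$.

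Clearly $\Q(x)$ forces that $x$ is realized, $\R_j\times\R_j\cong\R_j$, and $\R_j$ projects onto $\Q(x)$ if $j\notin x$. To project $\R_j$ onto $\C$, fix $i\neq j$, index the copies of $\J_i$ by $D$, and record the bit following $0^i1$ in those copies where it is decided. As $\P$ is equivalent to $\C$, the next claim gives Definition \ref{def:system} (5c).

\begin{claim}
$\R_j$ is c.c.c.\ in $W$, and no $\R_j$-generic extension of $W$ contains a mark of colour $j$.
\end{claim}
\begin{claimproof}
Let $\R$ be the finite-support product of $\omega$ copies of every $\J_i$, so that $\R=\R_j\times\J_j^{<\omega}$. The conditions of $\J^{<\omega}$ whose support is an initial segment of $\omega$, and whose nontrivial entries all lie in $\bigcup_i\J_i$, are dense. Map such a condition to $\R$ by placing the $l$-th of its entries lying in $\J_i$ in the $l$-th copy of $\J_i$. This is a projection, because entries of any colours can be appended. Its effect is to sort the generic reals by colour.

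Hence $\R_j$ is c.c.c. Moreover, every condition of $\R_j$ lies in a generic filter $G$ belonging to a $\J^{<\omega}$-generic extension $W[\langle g_l:l<\omega\rangle]$, in such a way that each $g_l$ of colour $j$ is generic over $W[G]$. These $g_l$ are not in $W[G]$, so $W[G]$ has no mark of colour $j$ by Theorem \ref{thm:KL} (2). Thus no condition of $\R_j$ forces that there is such a mark.
\end{claimproof}

\noindent We therefore have a marking system, which is homogeneous by Lemma \ref{lem:pair}. By the Claim and Lemma \ref{lem:kernel} (1), every stage has the same cardinals as $W$. Let $M$ be a limit of the system, and apply Theorems \ref{thm:limit} and \ref{thm:destroy}.
\end{proof}

\subsection{Hereditarily countable models}
When every set is countable, Cohen forcing is the only nontrivial set forcing. This leads to the strongest form of our result.

\begin{theorem}\label{thm:every}
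If there is a countable transitive model of ZFC, then there is a countable transitive model $H$ of $\ZFR$ + ``every set is countable'' such that $\Sigma_2$-Replacement fails in every set-forcing extension of $H$ other than $H$ itself.
\end{theorem}
\begin{proof}
Let $M=\bigcup_kN_k$ be the model of Theorem \ref{thm:cohen}, and let $H=\bigcup_k\HC^{N_k}$ be its class of hereditarily countable sets. Since the stages have the same cardinals, $H\cap N_k=\HC^{N_k}$. The class $H$ is definable in $M$, and only Replacement needs checking. By Theorem \ref{thm:limit}, a function on $w\in H$ that is definable in $H$ belongs to some $N_k$. Its domain is countable there and its values lie in $\HC^{N_k}$, so it belongs to $\HC^{N_k}$.

Now let $F\notin H$ be generic over $H$ for a poset $\bS\in H$. Then $F$ is generic over all the $N_k$ that contain $\bS$, and $H[F]$ is the union of the models $\HC^{N_k[F]}$. Since $F\notin H$, the poset $\bS$ is atomless below some condition in $F$. In a stage where it is countable, it is equivalent below this condition to $\P=2^{<\omega}$, by a translation that lies in $H$. Hence there is a $\P$-generic filter $G$ over $M$ with
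\[
H[F]=H[G]=\bigcup_k\HC^{N_k[G]}.
\]

Each $N_k[G]$ comes from $N_k$ by an idle step, so it has the same $\omega_1$ as $W$. By Theorem \ref{thm:KL} (3), one $\Pi_1$ formula defines the Jensen reals in every $\HC^{N_k[G]}$. Being $\Pi_1$, it also defines them in the union $H[G]$. Use this definition of marks in the formula $\varphi(n,Y)$ from the proof of Theorem \ref{thm:destroy}. The result is a $\Sigma_2$ formula whose parameters lie in $H[G]$. The rows, the realizing functions and the sets $Y_n$ are hereditarily countable, so this formula defines the map $n\mapsto Y_n$ in $H[G]$. No member of $M[G]\supseteq H[G]$ contains all the $Y_n$.
\end{proof}

For models in which every set is countable, $\Sigma_2$ cannot be improved to $\Sigma_1$.

\begin{prop}
Let $H$ be a countable transitive model of $\ZFR$ + ``every set is countable''. Then every set-forcing extension of $H$ satisfies $\Sigma_1$-Replacement.
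\end{prop}
\begin{proof}
Suppose that $G\subseteq\P$ is generic and $H[G]\models\forall v\in\dot w_G\,\exists!y\,\varphi(v,y,\dot u_G)$, where $\varphi$ is $\Sigma_1$. Let $A\in H$ be a real coding the transitive closure of $\{\P,\dot w,\dot u\}$, and let $N=L[A]^H$. Replacement in $H$ gives reflection for the hierarchy of $L[A]$, so $N\models\textup{ZFC}^-$. Hence $N[G]\models\textup{ZFC}^-$, and $\dot w_G$ and $\dot u_G$ are hereditarily countable in $N[G]$.

Fix $v\in\dot w_G$. The statement $\exists y\,\varphi(v,y,\dot u_G)$ holds in a countable transitive set whose rank is an ordinal $\alpha$ of $H$. As in the L\'evy--Shoenfield absoluteness theorem, form in $N[G]$ the tree of attempts to build a countable extensional model of this statement that end-extends $TC(\{v,\dot u_G\})$, together with a rank function into $\alpha$. The tree is ill-founded, so it has a branch in $N[G]$. Thus $N[G]\models\exists y\,\varphi(v,y,\dot u_G)$. By upward absoluteness, the witness in $N[G]$ is the unique witness in $H[G]$. Replacement in $N[G]$ now provides the required set.
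\end{proof}

Our constructions leave two questions unanswered.

\begin{question}
\
\begin{enumerate}
\item Does every set-forcing extension of a model of $\ZFR$ satisfy $\Delta_0$-Replacement?
\item Is there a model of $\ZFR$ with an uncountable cardinal over which every nontrivial set forcing destroys Replacement?
\end{enumerate}
\end{question}

\end{document}
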